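\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}
\def\FF{\mathbb{F}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\DeclareMathOperator\Typ{Typ}
\DeclareMathOperator\proj{proj}

\title{A short proof of the classification of opposition diagrams of uncapped automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of a spherical building is \emph{uncapped} if the types of the simplices that it sends to opposite simplices are not closed under unions. Parkinson and Van Maldeghem listed the decorated opposition diagrams that such an automorphism can have in rank at least $3$, and realised all of them except two for $\sE_8(2)$. Both halves of their proof use computer calculations. We give a short proof by hand. It also realises the two $\sE_8(2)$ diagrams, by the elements they conjectured.
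\end{abstract}

\section*{Introduction}

Let $\theta$ be an automorphism of a thick spherical building $\Delta$ of type $(W,S)$. A simplex is \emph{non-domestic} if $\theta$ sends it to an opposite simplex, and \emph{domestic} otherwise. The type of a non-domestic simplex is stable under the diagram automorphism $\sigma$ obtained by composing the action of $\theta$ on $S$ with opposition. The union of all these types is written $\Typ(\theta)$. One calls $\theta$ \emph{capped} if some non-domestic simplex has type $\Typ(\theta)$, and \emph{uncapped} if not.

Parkinson and Van Maldeghem \cite{PVMa} proved that an irreducible building of rank at least $3$ can have uncapped automorphisms only if it is \emph{small}, that is, has the Fano plane among its residues. In \cite{PVMb} they described these automorphisms by \emph{decorated opposition diagrams}. Such a diagram records $\sigma$, the set $J=\Typ(\theta)$ of encircled nodes, and a set $K$ of shaded nodes. Here $K$ is the union of the $\sigma$-orbits $O\subseteq J$ for which some non-domestic simplex has type $J\setminus O$. Their main theorem is the following, except that the two entries for $\sE_8(2)$ in part (b) were left as a conjecture.

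\begin{thm1}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] If a thick irreducible spherical building $\Delta$ of rank at least $3$ has an uncapped automorphism with decorated opposition diagram $(\sigma,J,K)$, then $(\Delta,\sigma,J,K)$ is an entry of Table~\ref{table}.
\item[(b)] Every entry of Table~\ref{table} arises from an uncapped automorphism.
\end{enumerate}
\end{thm1}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
$\Delta$&$\sigma$&$J$&$K$\\ \hline\hline
$\sA_n(2)$&$1$&$S$&$S$\\ \hline
$\sB_n(2)$, $\sB_n(2,4)$&$1$&$\{1,\dots,j\}$, $3\le j\le n$&$\{1,\dots,j-1\}$\\
&$1$&$S$&$S$\\ \hline
$\sD_n(2)$&$1$ iff $n-j$ is even&$\{1,\dots,j\}$, $3\le j\le n-2$&$\{1,\dots,j-1\}$\\
&order $2$&$S$&$\{1,\dots,n-2\}$\\
&$1$&$S$&$S$\\ \hline
$\sE_6(2)$&order $2$&$S$&$\{2,4\}$\\
&$1$&$S$&$S$\\ \hline
$\sE_7(2)$&$1$&$\{1,3,4,6\}$&$\{1,3\}$\\
&$1$&$S$&$S$\\ \hline
$\sE_8(2)$&$1$&$\{1,6,7,8\}$&$\{7,8\}$\\
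&$1$&$S$&$S$\\ \hline
$\sF_4(2)$&$1$&$S$&$\{1,2\}$, $\{3,4\}$ or $S$\\ \hline
$\sF_4(2,4)$&$1$&$S$&$\{1,2\}$\\ \hline
\end{tabular}
\caption{The diagrams of \cite[Tables 1 and 2]{PVMb}, in Bourbaki labelling. A duality of $\sD_4$ is taken to fix node $1$. In $\sF_4(2,4)$ the Fano planes have type $\{1,2\}$.}\label{table}
\end{table}

The proof of (a) in \cite{PVMb} draws on more than a dozen technical results from \cite{PVMa} and, for $\sF_4(2)$, on a computer search through the conjugacy classes. Part (b) is proved there by geometric inductions in the classical types and with \textsf{MAGMA} in the exceptional types. Later work such as \cite{PVMc,PVMd} takes the list of diagrams as its starting point. We know of no other proof of the theorem, and of no earlier proof of the conjecture.

The proof below uses no computer. Apart from textbook facts it quotes one result, the theorem of \cite{PVMa} mentioned above (Theorem~\ref{thm:large}). That result says nothing about small buildings, and it serves only to discard the others, exactly as it does in \cite{PVMb}.

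For (a) we study the complements of the maximal non-domestic types, which we call \emph{gaps}. An isolated node of a gap can be slid along the diagram, and two such nodes cannot be left at the ends of a path of four nodes. These two rules do most of the work. For polar spaces we also use the rank of $\theta-1$. For (b) there is a single criterion. If $\sigma=1$, and there are non-domestic points but none is opposite some given vertex, then $\theta$ is uncapped. In each example the hypothesis holds because a quadratic function factorises.

Several ingredients are borrowed. Lemma~\ref{lem:panel} is a form of the reduction of Deligne and Lusztig \cite{DL}. Its use to minimise a Weyl distance, together with Lemma~\ref{lem:longest}, is due to Abramenko and Brown \cite{AB09}; see also \cite{DPV,NPV}. That a duality of a finite plane without non-domestic flags forces order $2$ is in \cite{PTV}. The statement about dualities in Corollary~\ref{cor:path}, and the cases settled by Lemmas~\ref{lem:minuscule} and~\ref{lem:F4}, are treated by other means in \cite{PVMa}. The last step of Lemma~\ref{lem:criterion} is the argument of \cite[Lemma~4.1]{PVMb}. The bilinear form attached to an isometry is Wall's \cite{Wall}, and \eqref{eq:premet} is a standard identity for extremal elements, usually credited to Premet (see \cite{CI}). Our examples are modelled on those of \cite{PVMb}, where the condition that the absolute points form two hyperplanes already appears.

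Section~\ref{sec:1} introduces gaps, and Section~\ref{sec:2} proves Theorem~\ref{thm:main}(a). Part (b) occupies Section~\ref{sec:3} for the classical types and Section~\ref{sec:4} for the exceptional ones.

\section{Definitions and background}\label{sec:1}

Our reference for buildings is \cite{AB08}. Panels and residues are regarded as sets of chambers. We write $\delta$ for the Weyl distance, $w_I$ for the longest element of $W_I$, and $w_0=w_S$. A node $i$ has generator $s_i$ and simple root $\alpha_i$; letters $s,t$ denote both a node and its generator. An element of $W$ \emph{avoids} a node if that node does not occur in its reduced words.

For a chamber $C$ put
\[
u(C)=\delta(C,\theta C)w_0,
\]
and let $\cU$ be the set of values of $u$. If $I\subseteq S$ is $\sigma$-stable, then the face of $C$ of cotype $I$ is non-domestic if and only if $u(C)\in W_I$.

\begin{defn}
A \emph{gap} of $\theta$ is a minimal $\sigma$-stable set $I\subseteq S$ with $\cU\cap W_I\ne\emptyset$.
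\end{defn}

Thus $\Typ(\theta)$ is the complement of the intersection of the gaps, and $\theta$ is capped if and only if it has just one gap. We shall show that the gaps of an uncapped automorphism are the sets $(S\setminus J)\cup\{k\}$ with $k\in K$, for some entry of Table~\ref{table}. Its diagram is then that entry. When the gaps are all the singletons, so that $J=K=S$, we call $\theta$ \emph{strongly exceptional domestic}, as in \cite{PVMb}.

Let $A$ be a non-domestic simplex of cotype $L$. Then $\theta_A=\proj_A\circ\,\theta$ is an automorphism of the residue of $A$, and the gate property gives $\delta(C,\theta C)=\delta(C,\theta_AC)w_Lw_0$ there. So $u$ and $\sigma$ for $\theta_A$ are the restrictions of $u$ and $\sigma$ for $\theta$. If $L$ is the disjoint union of two commuting $\sigma$-stable sets, then the residue, the map $\theta_A$ and the function $u$ all split as products.

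Now let $\cR$ be any residue, of type $L$. The elements $\delta(E,\theta E')w_0$ with $E,E'\in\cR$ form a double coset $W_LvW_{L^\sigma}$, and we take $v$ to be its shortest element. Suppose that $W_L\cap vW_{L^\sigma}v^{-1}=1$. Then $\theta\cR$ projects onto a single chamber $E_1$ of $\cR$, and $\cR$ projects onto a single chamber $\theta E_2$ of $\theta\cR$ (see \cite[\S5.3]{AB08}). By the gate property, each $E\in\cR$ has
\begin{equation}\label{eq:gate}
u(E)=xvy,\qquad\text{where}\quad x=\delta(E,E_1)w_L,\quad y=\bigl(w_L\delta(E_2,E)\bigr)^\sigma .
\end{equation}
For an $s$-panel $P$ there are therefore three possibilities.
\begin{enumerate}
\item[(i)] $sv=vs^\sigma$. Then $\proj_P\circ\,\theta$ permutes $P$, and $u$ equals $sv$ on the fixed chambers and $v$ on the others.
\item[(ii)] $sv\ne vs^\sigma$ and $E_1=E_2$. Then $u(E_1)=svs^\sigma$, and $u=v$ elsewhere on $P$.
\item[(iii)] $sv\ne vs^\sigma$ and $E_1\ne E_2$. Then $u(E_1)=sv$, $u(E_2)=vs^\sigma$, and $u=v$ elsewhere on $P$.
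\end{enumerate}
In case (iii) we say that $P$ is \emph{split}. Panels have at least three chambers and no permutation moves exactly one, so this list gives the following.

\begin{lemma}\label{lem:panel}
Let $u=u(C)$ and let $P$ be the $s$-panel of $C$.
\begin{enumerate}
\item[(a)] If $su$ and $us^\sigma$ are both shorter than $u$, then $sus^\sigma\in\cU$.
\item[(b)] If exactly one of them is shorter than $u$, then that one lies in $\cU$, and $P$ is split.
\item[(c)] If neither is shorter and $P$ is not split, then a second chamber $C'\in P$ has $u(C')=u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:longest}
Let $v\in W$ and $L=\{t\in S\mid vt^\sigma<v\}$. If $tv=vt^\sigma$ for all $t\in L$, then $v=w_L$ and $\sigma$ acts on $L$ as the opposition of $W_L$.
\end{lemma}

\begin{proof}
We have $v\alpha_{t^\sigma}=-\alpha_t$ for $t\in L$. For $r\notin L^\sigma$ the root $v\alpha_r$ is positive and outside the span of the $\alpha_t$ with $t\in L$. Hence $vw_{L^\sigma}$ keeps every simple root positive. So $v=w_{L^\sigma}$, and the rest follows from the first sentence.
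\end{proof}

\begin{lemma}\label{lem:gap}
If $I$ is a gap, then $\cU\cap W_I=\{w_I\}$ and $\sigma$ acts on $I$ as the opposition of $W_I$.
\end{lemma}

\begin{proof}
Let $v$ be shortest in $\cU\cap W_I$. If $vt^\sigma<v$, then $tv<v$ by Lemma~\ref{lem:panel}(b), and $tvt^\sigma$ has the same length as $v$ by Lemma~\ref{lem:panel}(a). Hence $tv=vt^\sigma$. Lemma~\ref{lem:longest} applies, and $L=I$ by minimality of $I$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $\sigma=1$, that $u(C)\in W_I$ for some $I\subseteq S$, and that the $s$-panel of $C$ is split for some $s\notin I$. Then $s$ has a neighbour $t\in I$ such that all neighbours of $s$ and of $t$ lie in $\Typ(\theta)$.
\end{lemma}

\begin{proof}
An element of $W_I$ commutes with $s$ if and only if it avoids all neighbours of $s$. By hypothesis some $v\in W_I$ has $sv\in\cU$ and $sv\ne vs$. Choose $v$ shortest.

Let $t$ be a right descent of $v$ that commutes with $s$. Then neither $vt$ nor $tvt$ commutes with $s$. By Lemma~\ref{lem:panel}(b) and minimality, $t$ is a left descent of $sv$, and hence of $v$. By Lemma~\ref{lem:panel}(a) and minimality, $tv=vt$. If every right descent of $v$ commuted with $s$, then by Lemma~\ref{lem:longest} so would $v$.

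So $v=v't>v'$ for some neighbour $t\in I$ of $s$. As $t$ is not a left descent of $sv$, we get $sv'\in\cU$. By minimality $v'$ avoids the neighbours of $s$. Therefore so does $sv'$, and they all lie in $\Typ(\theta)$.

Lemma~\ref{lem:panel}(b) also gives $v't=v\in\cU$, and $v'$ avoids $t$. If $v'$ commutes with $t$, then $v't$ avoids the neighbours of $t$. If not, then a chamber with $u=v't$ has a split $t$-panel, and the argument above applies to $t$ and $S\setminus\{t\}$. In both cases the neighbours of $t$ lie in $\Typ(\theta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:2}

\begin{thm}[{\cite[Theorem~1]{PVMa}}]\label{thm:large}
Every automorphism of a thick irreducible spherical building of rank at least $3$ without Fano plane residues is capped.
\end{thm}

By Tits' classification \cite{Tits}, the remaining buildings are those in the first column of Table~\ref{table}. From now on $\Delta$ is one of them, or a residue of one.

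\subsection{Moving gaps}

\begin{lemma}\label{lem:plane}
Suppose that a duality of a projective plane of finite order $q$ has a non-domestic point $x$ but no non-domestic flag. Then $q=2$, and the flags on some line through $x$ form a split panel.
\end{lemma}

\begin{proof}
On the flags containing $x$, the value of $u$ is the generator that changes the line. So the panel of a line through $x$ falls under (ii) or (iii). Such a line has at most two domestic points, and has two only if its panel is split. We are therefore done if $x$ is the only non-domestic point on one of these lines.

Otherwise there are at most $(q+1)\min(2,q-1)<3q$ domestic points, and at least three non-domestic points. The images of three of the latter are non-domestic lines. They cover at least $3q$ points, all domestic, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $I$ be a gap, and let $t\in I$ and $s\notin I$ be fixed by $\sigma$. Suppose that $\{s,t\}$ is a component of $I\cup\{s\}$ of type $\sA_2$. Then the residues of type $\{s,t\}$ are Fano planes, and each $t$-panel on which $u=w_I$ contains a chamber whose $s$-panel is split. Moreover $(I\setminus\{t\})\cup\{s\}$ is a gap.
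\end{lemma}

We say that the new gap is obtained by \emph{sliding} $t$ to $s$.

\begin{proof}
Put $I'=I\setminus\{t\}$ and let $u(C)=w_I=tw_{I'}$. The residue of type $I\cup\{s\}$ at $C$ is the product of a plane and a building of type $I'$. On the plane $\theta$ induces a duality, for which the type $s$ vertex of $C$ is non-domestic. No flag of the plane is non-domestic, since $w_{I'}\notin\cU$. Lemma~\ref{lem:plane} gives the first two claims.

It follows that $stw_{I'}\in\cU$, and then $sw_{I'}\in\cU$ by Lemma~\ref{lem:panel}(b). So $I'\cup\{s\}$ contains a gap, which must contain $s$. If that gap were a proper subset, the same argument with $s$ and $t$ exchanged would give a gap properly inside $I$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $I$ be a gap, and let $\Pi$ be a path of $\sigma$-fixed nodes, of type $\sA_4$ or $\sF_4$, which is a component of $I\cup\Pi$. Then $I\cap\Pi$ is not the pair of end nodes of $\Pi$.
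\end{lemma}

\begin{proof}
Suppose that it is. Passing to a factor of a residue, we may assume that $S=\Pi=\{1,2,3,4\}$, $\sigma=1$ and $I=\{1,4\}$. By Lemma~\ref{lem:slide} some chamber $C$ with $u(C)=s_1s_4$ has a split $2$-panel. Moving $C$ in its $4$-panel preserves this, because the residue of type $\{1,2,4\}$ is a product. So by the same lemma we may assume that the $3$-panel of $C$ is split too.

Let $\cR$ be the residue of type $\{2,3\}$ at $C$. The element $v=s_1s_4$ is shortest in its double coset, and it moves every root of the subsystem $\{2,3\}$ out of that subsystem. Hence \eqref{eq:gate} applies, and $C$ is opposite $E_1$ and $E_2$ in $\cR$. If $E_1$ and $E_2$ were equal or adjacent, they would have the same projection on one of the two panels of $C$ in $\cR$, and that panel would not be split. So they are at distance at least $2$. Let $E$ be opposite $E_2$ in an apartment of $\cR$ containing $E_1$ and $E_2$. Then $u(E)=xs_1s_4$ with $x\in W_{\{2,3\}}$ of length at least $2$.

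Now apply Lemma~\ref{lem:panel}(b) repeatedly. Neither $s_2$ nor $s_3$ is a right descent of such an element, so we may delete initial letters of $x$ until two remain. By symmetry, say $s_2s_3s_1s_4\in\cU$. Deleting $s_1$ on the right, and then $s_2$ and $s_3$ on the left, gives $s_4\in\cU$. So $I$ is not a gap.
\end{proof}

\begin{cor}\label{cor:path}
Let $I$ be a gap, and let $\Pi$ be a path of $\sigma$-fixed nodes, of type $\sA_m$, which is a component of $I\cup\Pi$. Number its nodes $1,\dots,m$. Then $I\cap\Pi$ is empty, or is one node that can be slid anywhere in $\Pi$, or $m$ is odd and $I\cap\Pi=\{1,3,\dots,m\}$.

In particular, a duality of $\sA_m(2)$ is strongly exceptional domestic, or has $\emptyset$ as its only gap, or has $\{1,3,\dots,m\}$ as its only gap.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:gap} no two nodes of $I\cap\Pi$ are adjacent. Slide them to $1,3,\dots,2r-1$. If $r\ge2$ and $2r\le m$, then sliding the last one to $2r$ contradicts Lemma~\ref{lem:two}.
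\end{proof}

The next lemma will exclude one configuration in type $\sD_n$ and one in type $\sE_7$.

\begin{lemma}\label{lem:minuscule}
Let $\Delta$ be $\sD_n(2)$, or $\sE_n(2)$ with $n=7$. Suppose that $\sigma=1$ and that $j,n\in\Typ(\theta)$ are distinct. Suppose also that some node outside $\Typ(\theta)$ is adjacent to an end of every edge through $j$ or $n$. Then some simplex of type $\{j,n\}$ is non-domestic.
\end{lemma}

\begin{proof}
For $k\in\{j,n\}$ let $X_k$ be the set of chambers whose type $k$ vertex is non-domestic. By Lemma~\ref{lem:split}, a $k$-panel that meets $X_k$ is not split. So at least two of its three chambers lie in $X_k$, by Lemma~\ref{lem:panel}(c).

Choose $C\in X_j$ and $C'\in X_n$ with $w=\delta(C,C')$ shortest, and suppose that $w\ne1$. Then $s_j$ is the only left descent of $w$, and $s_n$ is the only right descent. So $-w^{-1}\alpha_j$ is a positive root involving $\alpha_n$. The group $W_{S\setminus\{n\}}$ is transitive on such roots, as $n$ is a minuscule node. Write $-w^{-1}\alpha_j=y\alpha_n$ with $y$ in this group, and choose $C''$ with $\delta(C',C'')=y$. Then $C''\in X_n$, $\delta(C,C'')=wy$ and $s_jwy=wys_n<wy$.

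Projection therefore matches the $j$-panel of $C$ bijectively with the $n$-panel of $C''$, and matched chambers are at Weyl distance $s_jwy$. Two of the three chambers of each panel lie in the relevant set $X_k$, so some matched pair lies in $X_j\times X_n$. Moving its second member around its type $n$ vertex gives a pair at distance $s_jw<w$, a contradiction.
\end{proof}

\subsection{Polar spaces}\label{sec:polar}

Let $V$ be a vector space over $\FF_2$ with a nondegenerate alternating form $(\cdot,\cdot)$. For $\sB_n(2)$ we have $\dim V=2n$, and all vectors count as singular. For $\sB_n(2,4)$ and $\sD_n(2)$ the form is the polarisation of a quadratic form $Q$ of Witt index $n$, and $\dim V$ is $2n+2$ and $2n$ respectively. We allow any $n\ge2$. A subspace is \emph{singular} if its vectors are singular and mutually orthogonal, and a \emph{point} is a nonzero singular vector. The points span $V$, and for each point $y$ the points in $y^\perp$ span $y^\perp$. In type $\sD_n$, a singular subspace of dimension $n-1$ stands for a simplex of type $\{n-1,n\}$.

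Apart from the trialities of $\sD_4(2)$, every automorphism is induced by an isometry $\theta$ of $V$. Put
\[
F=\ker(\theta-1),\qquad R=\operatorname{im}(\theta-1)=F^\perp,\qquad d=d(\theta)=\dim R,\qquad f(x,y)=(x,y+\theta y).
\]
Both radicals of $f$ equal $F$. On a singular subspace $U$ we have $f(x,y)=(x,\theta y)$. So $U$ is non-domestic exactly when $f|_U$ is nondegenerate, and then $f|_U$ defines a duality of $U$ with the same non-domestic subspaces.

\begin{lemma}\label{lem:complement}
Every subspace of $V$ of codimension at most $n$ has a singular complement.
\end{lemma}

\begin{proof}
Write the subspace as $Y^\perp$. Extend the forms on $Y$ to $Y\oplus Y^*$ by making $Y^*$ singular and dual to $Y$. The result is hyperbolic of dimension at most $2n$, so it embeds in $V$. By Witt's theorem the embedding may be taken to be the identity on $Y$. The image of $Y^*$ is the required complement.
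\end{proof}

Suppose that $d\le n$, and let $U$ be a singular complement of $F$. Projection along $F$ preserves $f$, so:
\begin{equation}\label{eq:project}
\parbox{0.85\textwidth}{$U$ is non-domestic, and every non-domestic flag projects to a non-domestic flag in $U$ whose members have the same dimensions.}
\end{equation}
The next three results deal with larger $d$.

\begin{lemma}\label{lem:nopoint}
If $d>n$ and all points are domestic, then $d=\dim V$ and some subspace of dimension $n$ is non-domestic.
\end{lemma}

\begin{proof}
The form $f$ is alternating on singular subspaces, so $(x,(\theta+\theta^{-1})y)=0$ for all orthogonal points $x,y$. Hence every point $y$ is an eigenvector of $\theta+\theta^{-1}$. Collinear points have the same eigenvalue and the polar space is connected, so $\theta+\theta^{-1}$ is a scalar. If the scalar were $0$, then $R\subseteq F=R^\perp$. As $R$ is spanned by the singular vectors $x+\theta x$ with $x$ a point, it would be singular, contrary to $d>n$. So $\theta^2+\theta+1=0$ and $F=0$.

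Let $U$ be non-domestic with $\dim U<n$. Then $V'=(U+\theta U)^\perp$ is nondegenerate and $\theta$-invariant, and it contains a point $x$. The line $\langle x,\theta x\rangle$ is singular, so some point $y\in V'\cap x^\perp$ has $(y,\theta x)=1$. Then $U+\langle x,y\rangle$ is non-domestic. Starting from $U=0$ we reach dimension $n$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $n\ge3$ and let $p$ be a non-domestic point. There is an isometry $\theta_p$ of $p^\perp/\langle p\rangle$, with $d(\theta_p)\ge d-3$, such that a singular subspace $U\ni p$ is non-domestic if and only if $U/\langle p\rangle$ is non-domestic for $\theta_p$. If $d=n+1$, then $p$ can be chosen so that $d(\theta_p)=d-1$.
\end{lemma}

\begin{proof}
Put $\bar p=p+\theta p$ and $\theta'x=\theta x+(\theta x,\bar p)\bar p$. Then $\theta'$ is an isometry fixing $p$, and we let $\theta_p$ be the induced map. For $x,y\in U$ we have
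\[
(x,\theta'y)=f(x,y)+f(x,p)f(p,y).
\]
This is the Schur complement of $f(p,p)=1$ in $f|_U$, which gives the equivalence.

The map $\theta'$ fixes $F\oplus\langle p\rangle$ and agrees with $\theta$ on a hyperplane. So this is its whole fixed space, and $\theta'-1$ has image $R'=R\cap p^\perp$, of dimension $d-1$. Restricting to $p^\perp$ and factoring out $p$ each lower the rank by at most one. If $p\notin R$, then $V=p^\perp+F$ and $p\notin R'$, so neither step lowers it.

Finally, let $d=n+1$ and suppose that all non-domestic points lie in $R$. A quadratic form on $\FF_2^3$ takes the value $1$ an even number of times, so each singular plane through $p$ contains another non-domestic point. Hence $R'/\langle p\rangle$ meets every singular line of $p^\perp/\langle p\rangle$. But it has dimension $n-1$, and so codimension at least $n-1\ge2$. This contradicts Lemma~\ref{lem:complement}.
\end{proof}

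\begin{prop}\label{prop:top}
If $d\ge n$, then there is a non-domestic subspace of dimension $n$, or in type $\sD_n$ of dimension at least $n-1$. If $n\ge3$ and some point is non-domestic, then the subspace can be chosen to contain a non-domestic point.
\end{prop}

\begin{proof}
By \eqref{eq:project} and Lemma~\ref{lem:nopoint} we may assume that $d>n$ and that some point is non-domestic. For $n\ge3$, Lemma~\ref{lem:point} gives a point $p$ with $d(\theta_p)\ge n-1$, and we use induction on $n$.

Let $n=2$. In type $\sD_2$ there is nothing left to prove. Otherwise we have a thick generalised quadrangle, and by Lemma~\ref{lem:complement} some line $L$ has no fixed point. If $L$ is domestic, then it meets $\theta L$, so it contains two points $y$ and $\theta y$. As there are no triangles, a line through $y$ other than $L$ and $\theta^{-1}L$ is disjoint from its image, and so is non-domestic.
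\end{proof}

\begin{prop}\label{prop:polar}
Theorem~\ref{thm:main}(a) holds for automorphisms induced by isometries of $V$.
\end{prop}

\begin{proof}
Let $\theta$ be uncapped. Suppose first that all points are domestic. Then $f$ is alternating on singular subspaces, so non-domestic subspaces have even dimension. One of largest dimension $j$ contains a non-domestic flag with dimensions $2,4,\dots,j$. This flag has type $\Typ(\theta)$ unless $\Delta=\sD_n(2)$ and both kinds of $n$-dimensional subspace have non-domestic members. In that case $\sigma=1$, $n$ is even and $n-3\notin\Typ(\theta)$. Lemma~\ref{lem:minuscule} then gives a non-domestic subspace of odd dimension $n-1$, which is impossible. So some point is non-domestic.

\smallskip\noindent\emph{Case 1: $d\le n$ in type $\sB_n$, or $d\le n-2$ in type $\sD_n$.} By \eqref{eq:project} the gaps are the sets $I\cup\{d+1,\dots,n\}$, where $I$ is a gap of the duality of $U$. Corollary~\ref{cor:path} gives $d\ge3$, $J=\{1,\dots,d\}$ and $K=\{1,\dots,d-1\}$. In type $\sD_n$, Lemma~\ref{lem:gap} shows that $\sigma=1$ if and only if $n-d$ is even.

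\smallskip\noindent\emph{Case 2: $d$ is larger.} By Proposition~\ref{prop:top} or \eqref{eq:project}, some non-domestic point lies in a non-domestic subspace $U$ of dimension $n$, or in type $\sD_n$ of dimension at least $n-1$. The residue of $U$ is the projective space on $U$, so Corollary~\ref{cor:path} gives a gap with at most one node. It has exactly one, since $\theta$ is uncapped. Now slide this node. In type $\sB_n$ we obtain the gaps $\{1\},\dots,\{n-1\}$, and the only other candidate is $\{n\}$. In type $\sD_n$ we obtain all $\sigma$-fixed singletons. The only other candidate is $\{n-1,n\}$ with $\sigma\ne1$, and Lemma~\ref{lem:gap} excludes it.
\end{proof}

\subsection{The remaining types}

\begin{lemma}\label{lem:F4}
A collineation of a building of type $\sF_4$ cannot have exactly the two gaps $\{1,2,3\}$ and $\{2,3,4\}$.
\end{lemma}

\begin{proof}
Suppose that it does, and let $\Sigma=\cU w_0$ be the set of displacements $\delta(C,\theta C)$. Here $w_0=-1$, and the descents of $u$ are the ascents of $uw_0$. The two gaps give reflections in $\Sigma$, one in a short root and one in a long root.

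We claim that $\Sigma\setminus\{1\}$ consists of reflections. Let $w$ be a longest counterexample. If $t$ is an ascent of $w$ on both sides, then Lemma~\ref{lem:panel}(a) gives $twt=w$, so $w\alpha_t=\alpha_t$. If $t$ is an ascent on one side only, then $tw$ or $wt$ is a reflection by Lemma~\ref{lem:panel}(b), so $w$ is a rotation in a plane $\Omega$ containing $\alpha_t$. There is an ascent $s$ of this second kind. Otherwise Lemma~\ref{lem:longest} would give $-w=w_L$ with $L$ containing a gap, and $w$ would be a reflection or $1$.

Thus every ascent $t$, on either side, has $\alpha_t\in\Omega\cup\Omega^\perp$. If $\Omega$ contained two simple roots, then $w$ would lie in their parabolic subgroup, and a third node adjacent to one of them would violate this. So $\alpha_s$ is the only simple root in $\Omega$. Since $w\ne w^{-1}$, one of $w^{\pm1}$ equals $ss_\beta$ for a positive root $\beta$ with $(\beta,\alpha_s)>0$. If $t\ne s$ and $(\beta,\alpha_t)\le0$, then $ss_\beta\alpha_t>0$, so $t$ is an ascent and $\alpha_t\perp\Omega$. Hence $\beta$ is dominant, and $(\beta,\alpha_t)>0$ both for $t=s$ and for its neighbours. But each dominant root of $\sF_4$ is orthogonal to three simple roots. This proves the claim.

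If a chamber has displacement $w$, then an $s$-adjacent one has displacement $w$, $sw$, $ws$ or $sws$. By parity, adjacent non-fixed chambers are therefore displaced by conjugate reflections. Take an apartment containing chambers displaced by reflections of both kinds. Its fixed chambers form a convex set, so its other chambers form a union of half-apartments. That union is gallery-connected, because two half-apartments either meet or are complementary. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\theta$ be uncapped, so that it has at least two gaps, no one of which contains another. We use Lemma~\ref{lem:gap} throughout. Dualities of $\sA_n(2)$ are covered by Corollary~\ref{cor:path}, and polar spaces by Proposition~\ref{prop:polar}.

(1) Suppose that $\sigma\ne1$. For a collineation of $\sA_n$ each gap is empty or a central interval. For a triality of $\sD_4$ each gap lies in $\{2\}$, and for a duality of $\sF_4$ each gap is empty. So these automorphisms are capped. For a collineation of $\sE_6$ each gap is $\{2\}$ or a member of the chain
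\[
\emptyset\subset\{4\}\subset\{3,4,5\}\subset\{1,3,4,5,6\}\subset S.
\]
So $\{2\}$ is a gap, and by sliding, the gaps are $\{2\}$ and $\{4\}$.

(2) Suppose that $\sigma=1$ and $\Delta=\sE_n(2)$. If some gap is a singleton, then by sliding $\theta$ is strongly exceptional domestic. So assume that every gap has at least two nodes.

Let $I$ be a gap with no two adjacent nodes. If $3\in I$, slide it to $1$. Now apply Corollary~\ref{cor:path} to the path $2,4,5,\dots,n$. If $I$ met this path in just one node, we could slide to the gap $\{1,2\}$, contrary to Lemma~\ref{lem:two}. So $n=7$, and the original gap is $\{2,5,7\}$, $\{1,2,5,7\}$ or $\{2,3,5,7\}$. The last two occur together.

Any other gap has a component of type $\sD_4$, $\sD_6$, $\sE_7$ or $\sE_8$. With $D=\{2,3,4,5\}$, it is one of
\[
D,\quad D\cup\{7\},\quad D\cup\{8\},\quad D\cup\{6,7\},\quad D\cup\{1,6,7\},\quad S.
\]
For $n=6$ this leaves only $D$, which is impossible. For $n=8$ the gaps must be $D\cup\{7\}$ and $D\cup\{8\}$. For $n=7$, either the gaps are $\{1,2,5,7\}$ and $\{2,3,5,7\}$, or $D$ is a gap and all the other gaps contain $\{2,5,7\}$. In the latter case $4,7\in\Typ(\theta)$ and $5\notin\Typ(\theta)$. Lemma~\ref{lem:minuscule} then gives a non-domestic simplex of type $\{4,7\}$, although every gap contains $4$ or $7$.

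(3) Suppose that $\sigma=1$ and $\Delta$ has type $\sF_4$. The sets $\{1,3\}$ and $\{2,4\}$ would slide to $\{1,4\}$, which is not a gap by Lemma~\ref{lem:two}. No gap has a component of type $\sA_2$, so each gap is a singleton or contains $\{2,3\}$. By Lemma~\ref{lem:F4} some gap is a singleton. By Lemma~\ref{lem:slide} the singleton gaps come in the pairs $\{1\},\{2\}$ and $\{3\},\{4\}$, and the second pair does not occur in $\sF_4(2,4)$. In particular $\{2\}$ or $\{3\}$ is a gap, so there are no larger gaps.
\end{proof}

\section{Uncapped automorphisms in the classical types}\label{sec:3}

We begin with the criterion, which is used again in Section~\ref{sec:4}.

\begin{lemma}\label{lem:criterion}
Suppose that $\sigma=1$ and $k\in\Typ(\theta)$. If some vertex of the type opposite to $k$ is opposite no non-domestic vertex, then $\theta$ is uncapped.
\end{lemma}

\begin{proof}
Suppose that $\theta$ has only one gap $I=S\setminus\Typ(\theta)$, and let $X$ be the set of chambers with $u=w_I$. Every $s$-panel that meets $X$ meets it at least twice. For $s\in I$ this follows from Lemma~\ref{lem:gap}. For $s\notin I$ the panel is not split, by Lemma~\ref{lem:split}, and Lemma~\ref{lem:panel}(c) applies. Let $C_0$ be a chamber containing the given vertex. A chamber of $X$ farthest from $C_0$ must then be opposite $C_0$, and its type $k$ vertex is non-domestic. This contradicts the hypothesis.
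\end{proof}

\subsection{The buildings $\sA_n(2)$}

Write $[i,j]=x_iy_j+x_jy_i$, and define bilinear forms $\chi_m(x,y)$ on $\FF_2^m$ by
\[
\chi_3=x_1y_2+[1,3]+[2,3],\qquad \chi_4=x_1y_2+[1,3]+[2,4],\qquad \chi_m=\chi_{m-2}+[m-1,m]\quad(m\ge5).
\]
Each is nondegenerate, and $\chi_m(x,x)=x_1x_2$.

\begin{prop}\label{prop:A}
The duality of $\sA_{m-1}(2)$ defined by $\chi_m$ is strongly exceptional domestic.
\end{prop}

\begin{proof}
The non-domestic points are those with $x_1=x_2=1$. None is opposite the hyperplane $x_1=x_2$. Apply Lemma~\ref{lem:criterion} and Corollary~\ref{cor:path}.
\end{proof}

\subsection{The buildings $\sB_n(2)$, $\sB_n(2,4)$ and $\sD_n(2)$}

Let $V$ be as in Section~\ref{sec:polar}, with $n\ge3$. For $\sB_n(2)$, choose any $Q$ of Witt index $n$ that polarises to the given form. Let $3\le d\le n+1$. Let $R\subseteq V$ be the sum of a hyperbolic plane and a $Q$-singular subspace of dimension $d-2$ orthogonal to it. Choose coordinates on $R$ so that $Q(r)=r_1r_2=\chi_d(r,r)$. For $x\in V$ define $\bar x\in R$ by
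\[
\chi_d(\bar x,r)=(x,r)\quad\text{for all }r\in R,
\]
and put $\theta x=x+\bar x$. Since $(x,\bar x)=Q(\bar x)$, the map $\theta$ preserves $Q$ and is an isometry. The image of $\theta-1$ is $R$, and $f(x,y)=\chi_d(\bar x,\bar y)$.

\begin{prop}\label{prop:BD}
These isometries realise all entries of Table~\ref{table} in types $\sB_n$ and $\sD_n$.
\end{prop}

\begin{proof}
First let $d\le n$. On a singular complement of $F$, the form $f$ is isometric to $\chi_d$. By \eqref{eq:project} and Proposition~\ref{prop:A}, no non-domestic subspace has dimension greater than $d$, and no non-domestic flag has all the dimensions $1,\dots,d$. For each $k<d$, some non-domestic flag has all of them except $k$. So $\theta$ is uncapped. Case 1 of Proposition~\ref{prop:polar} gives the entries with parameter $j=d$. In type $\sD_n$, the values $d=n-1$ and $d=n$ give the two entries with $J=S$. They are told apart by the existence of a non-domestic subspace of dimension $n$, which here is equivalent to $\sigma=1$.

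Now let $d=n+1$, in type $\sB_n$. Since $n<d<\dim V$, Lemma~\ref{lem:nopoint} gives a non-domestic point. Define $a\in R\setminus\{0\}$ by $\chi_d(r,a)=r_1+r_2$ for all $r\in R$. Then $a_1a_2=a_1+a_2$, which forces $a_1=a_2=0$, so $a$ is a point. A non-domestic point $x$ has $\bar x_1=\bar x_2=1$, and so $(x,a)=0$. By Lemma~\ref{lem:criterion}, $\theta$ is uncapped.

By Lemma~\ref{lem:point}, some non-domestic point $p$ has $d(\theta_p)=n$, so $d$ again exceeds the rank by one. Repeat this down to rank $2$, where Lemma~\ref{lem:nopoint} gives one more non-domestic point. We obtain a non-domestic flag with dimensions $1,\dots,n-1$. So $\{n\}$ is a gap, and part (a) gives $K=S$.
\end{proof}

\section{Uncapped automorphisms in the exceptional types}\label{sec:4}

\subsection{Two formulas}

Let $G$ be a Chevalley group of type $\sD_4$, $\sE_6$, $\sE_7$ or $\sE_8$ over $\FF_2$ or $\FF_4$ (see \cite{Carter}). It acts on its Chevalley Lie algebra, which has root vectors $e_\lambda$ and an invariant symmetric form with $(e_\lambda,e_{-\lambda})=1$. There are no signs in characteristic $2$, and
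\begin{equation}\label{eq:exp}
x_\lambda(\xi)z=z+\xi[e_\lambda,z]+\xi^2(e_\lambda,z)e_\lambda .
\end{equation}
Write $g_\lambda$ for the involution $x_\lambda(1)$.

A \emph{point} is a $G$-image of some $\langle e_\lambda\rangle$, and we name it by a spanning vector. A \emph{line} is a $G$-image of some $\langle e_\lambda,e_\mu\rangle$ with $\lambda-\mu$ a root. In the four types, the points are the vertices of type $2$, $2$, $1$, $8$ respectively, and the lines are the simplices of type $\{1,3,4\}$, $4$, $3$, $7$. Two points, or two lines, are opposite if and only if the form pairs them nondegenerately, as one sees in a common apartment.

In type $\sE_6$, let $\tau$ be the graph automorphism over $\FF_2$, or its composite with the field automorphism over $\FF_4$. The simplices fixed by $\tau$ form the buildings $\sF_4(2)$ and $\sF_4(2,4)$ respectively, with the inherited opposition. Their vertices of types $1$ and $2$ are the fixed points and lines. These are spanned by $\tau$-fixed vectors, and in type $\sF_4$ we use only such vectors. The form then takes values in $\FF_2$.

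If $x,y$ lie on a line, then $(x,y)=0$, $[x,y]=0$ and
\begin{equation}\label{eq:line}
[x,[y,z]]=(x,z)y+(y,z)x\qquad\text{for all }z.
\end{equation}
Indeed, it suffices to take $x=e_\lambda$, $y=e_\mu$ and $z$ in the Chevalley basis. Both sides vanish unless $\lambda\ne\mu$ and $z\in\{e_{-\lambda},e_{-\mu}\}$, and in those cases they agree. In particular $[x,[x,z]]=0$ for a point $x$. Next, \eqref{eq:exp} is an automorphism for an indeterminate $\xi$. Comparing coefficients of $\xi^2$ in the image of $[y,z]$ shows that, for a point $x$,
\begin{equation}\label{eq:premet}
[x,[y,[x,z]]]=[[x,y],[x,z]]=(x,z)[x,y]+(x,y)[x,z]\qquad\text{whenever }[y,z]=0.
\end{equation}

From now on $\alpha$, $\beta$ and $\alpha+\beta$ are roots, and $a$, $b$, $c$ are the linear forms $(e_\alpha,\cdot)$, $(e_\beta,\cdot)$, $(e_{\alpha+\beta},\cdot)$.

\begin{lemma}\label{lem:formulas}\leavevmode
\begin{enumerate}
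\item[(a)] If $x,y$ lie on a line, then
\[
(x,g_\alpha g_\beta y)=(a+b)(x)\,(a+b)(y)+c(x)b(y)+a(x)c(y).
\]
\item[(b)] Let $\gamma$ be a root orthogonal to $\beta$, and put $h=g_\beta g_\gamma$ and $e=e_\beta+e_\gamma$. For each point $x$,
\[
(x,g_\alpha hx)=(e,x)^2+(e,x)\,([e_\alpha,e],x)+a(x)\,(he_\alpha,x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expand $(g_\alpha x,g_\beta y)$ by \eqref{eq:exp}. Every term is immediate from invariance except
\[
([e_\alpha,x],[e_\beta,y])=(e_\alpha,[x,[y,e_\beta]])=a(x)b(y)+b(x)a(y),
\]
where we used \eqref{eq:line}.

(b) By \eqref{eq:exp},
\[
hx=x+[e,x]+[e_\beta,[e_\gamma,x]]+(e_\beta,x)e_\beta+(e_\gamma,x)e_\gamma .
\]
Since $(x,[e_\beta,[e_\gamma,x]])=(e_\beta,[x,[x,e_\gamma]])=0$, we get $(x,hx)=(e,x)^2$. By \eqref{eq:premet}, $[x,hx]=(e,x)[x,e]$. Substitute these in
\[
(g_\alpha x,hx)=(x,hx)+(e_\alpha,[x,hx])+a(x)(e_\alpha,hx).\qedhere
\]
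\end{proof}

\subsection{The examples}

\begin{prop}\label{prop:A2}
The element $\theta=g_\alpha g_\beta$ is uncapped on $\sD_4(2)$ and on $\sE_n(2)$ for $n=6,7,8$. If $\alpha$ and $\beta$ are fixed by $\tau$, then it is also uncapped on $\sF_4(2)$ and $\sF_4(2,4)$. In each exceptional type, $K$ consists of the type of the points and the type of the lines.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:formulas}(a), the function $(x,\theta x)$ on points equals
\[
(a+b)(a+b+c).
\]
So $e_{-\alpha}$ is non-domestic. Every non-domestic point has $c=0$, and so is not opposite $e_{\alpha+\beta}$. Lemma~\ref{lem:criterion} shows that $\theta$ is uncapped, except on $\sE_6(2)$, where $\sigma\ne1$.

Suppose that a non-domestic line contains a non-domestic point $x$. The point $y$ of the line with $(x,\theta y)=0$ is then non-domestic too, so $c$ vanishes on the line. By Lemma~\ref{lem:formulas}(a) the form $(\cdot,\theta\,\cdot)$ has rank one there, a contradiction. So every gap contains the type of the points or of the lines. In types $\sE_7$, $\sE_8$ and $\sF_4$ this singles out the stated entry of Table~\ref{table}.

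For $\sE_6(2)$ we may conjugate so that $\alpha$ and $\beta$ are fixed by $\tau$. On $\sF_4(2)$ we have $J=S$, so there are non-domestic points and non-domestic lines. They remain non-domestic in $\sE_6(2)$, where no point-line flag is non-domestic. So $\theta$ is uncapped there, and only one entry for $\sE_6(2)$ has $\sigma\ne1$.
\end{proof}

Conjugating by a duality of $\sF_4(2)$ gives the entry with $K=\{3,4\}$. It remains to find the strongly exceptional domestic automorphisms.

\begin{prop}\label{prop:F4}
The element $\theta=x_{\alpha_2}(1)x_{\alpha_3}(1)$ of the group $\sF_4(2)$ is strongly exceptional domestic.
\end{prop}

\begin{proof}
Inside $\sE_6(2)$ we have $\theta=g_\alpha g_\beta g_\gamma$, where $\alpha,\beta,\gamma$ are the simple roots $\alpha_4,\alpha_3,\alpha_5$ of $\sE_6$. In Lemma~\ref{lem:formulas}(b),
\[
he_\alpha=e_\alpha+e_{\alpha+\beta}+e_{\alpha+\gamma}+e_{\alpha+\beta+\gamma}.
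\]
A $\tau$-fixed vector is orthogonal to $e_\beta+e_\gamma$ and to $e_{\alpha+\beta}+e_{\alpha+\gamma}$. So on the points of $\sF_4(2)$ the function $(x,\theta x)$ equals $a(a+m)$, where $m=(e_{\alpha+\beta+\gamma},\cdot)$. Thus $e_{-\alpha}$ is non-domestic, and no non-domestic point is opposite $e_{\alpha+\beta+\gamma}$. By Lemma~\ref{lem:criterion}, $\theta$ is uncapped.

The standard duality of $\sF_4(2)$ exchanges the involutions $x_{\alpha_2}(1)$ and $x_{\alpha_3}(1)$. It therefore conjugates $\theta$ to $\theta^{-1}$, which has the same non-domestic simplices. So $K$ is symmetric, and $K=S$.
\end{proof}

\begin{prop}\label{prop:E8}
In $\sE_8(2)$, let $\gamma$ be a root orthogonal to $\alpha$ and $\beta$. Then $\theta=g_\alpha g_\beta g_\gamma$ is strongly exceptional domestic.
\end{prop}

\begin{proof}
Now $he_\alpha=e_\alpha+e_{\alpha+\beta}$ and $[e_\alpha,e]=e_{\alpha+\beta}$. With $l=(e,\cdot)$, Lemma~\ref{lem:formulas}(b) shows that $(x,\theta x)$ equals
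\[
l^2+lc+a(a+c)=(l+a)(l+a+c).
\]
Again $e_{-\alpha}$ is non-domestic and every non-domestic point has $c=0$, so $\theta$ is uncapped. By part (a) it suffices to show that $4\in\Typ(\theta)$.

Let $\Phi'$ be the subsystem spanned by $\alpha_2,\dots,\alpha_5$, and let $\Phi''$ be its orthogonal complement. Both have type $\sD_4$, and $\alpha_7,\alpha_8$ are simple roots of $\Phi''$. Let $G'$ and $G''$ be the corresponding commuting subgroups, and let $w'$ and $w''$ be the longest elements of their Weyl groups, so that $w'w''=w_0$. All triples $(\alpha,\beta,\gamma)$ as in the statement are $W$-conjugate. So we may take $\alpha=\alpha_7$ and $\beta=\alpha_8$, with $\gamma$ the highest root of $\Phi'$. Then $s_\gamma w'=s_2s_3s_5$.

By Proposition~\ref{prop:A2} and part (a), $g_\alpha g_\beta$ is strongly exceptional domestic on the building of $G''$. Hence it has a $G''$-conjugate in the Bruhat cell of $s_7w''$ in $G''$. Also $g_\gamma$ is $G'$-conjugate to $g_{-\gamma}$, which lies in the cell of $s_\gamma$ in $G'$. The two groups commute and their Borel subgroups lie in that of $G$, so $\theta$ has a conjugate in the cell of $s_7w''s_\gamma$ in $G$. Thus $\cU$ contains $s_7w''s_\gamma w_0=s_2s_3s_5s_7$, which avoids node $4$.
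\end{proof}

Take this $\theta$ and a chamber with $u=s_1$. Its faces of types $\{8\}$ and $\{7,8\}$ are non-domestic, with residues $\sE_7(2)$ and $\sE_6(2)$. The induced automorphisms have $\sigma=1$ and have $\{1\}$ as a gap, so by sliding they are strongly exceptional domestic. This completes the proof of Theorem~\ref{thm:main}(b).

\begin{remark}
The elements proposed for $\sE_8(2)$ in \cite[Conjecture~4.8]{PVMb} are $g_\alpha g_\beta$ and $g_\alpha g_\gamma g_\beta$, where $\alpha=(11232221)$, $\beta=(12233211)$ and $\gamma=(12243210)$. Here $\alpha+\beta$ is the highest root, and $\gamma$ is orthogonal to $\alpha$ and $\beta$. So Propositions~\ref{prop:A2} and~\ref{prop:E8} prove that conjecture as stated.
\end{remark}

\end{document}
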